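\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{fullpage}

\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\corank}{corank}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lk}{\mathfrak L}
\newcommand{\dg}{\mathbf d}
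\newcommand{\cg}{\mathbf c}
\newcommand{\mug}{{\bm\mu}}
\newcommand{\del}{{\bm\delta}}
\newcommand{\gam}{{\bm\gamma}}

\begin{document}

\title[Finite fibers of multi-graded rational maps]{Finite fibers of multi-graded
rational maps via a complete intersection curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botbol, Bus\'e, Chardin and Yildirim proved that, in explicit degrees, the corank
of a matrix of syzygies of a rational map from $\PP^2\times\PP^1$ or $(\PP^1)^3$
to $\PP^3$ is the degree of the corresponding finite linear fiber, under
assumptions that allow a curve in the base locus. We give a short proof of their
two main theorems. It takes place on a complete intersection curve through the
fiber, and uses the Koszul complex of two forms and Serre duality on a curve.
The base curve only has to be a complete intersection generically, and the degree
bounds no longer depend on its equations. This yields smaller matrices for the
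orthogonal projection of points onto tensor-product surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Projecting a point orthogonally onto a rational surface is a basic operation in
geometric modeling. It can be treated as an inversion problem. The normal lines to
the surface are parameterized by a rational map
$\Psi:X\times\PP^1\dashrightarrow\PP^3$, where $X$ is $\PP^2$ or
$\PP^1\times\PP^1$, and the projections of a point $p$ are found in the fiber of
$\Psi$ over $p$; see \cite{TJD05,BBCY}. Botbol, Bus\'e, Chardin and Yildirim
\cite{BBCY} compute this fiber from the cokernel of a matrix whose columns are the
syzygies of $\Psi$ of a fixed degree. Their method rests on knowing in which
degrees this cokernel has the right dimension.

Matrices of syzygies go back to the moving curves and surfaces of Sederberg and
Chen \cite{SC}. They have been analyzed through the approximation complexes of
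\cite{HSV82}, first for implicitization \cite{BJ,Bot11} and then for fibers
\cite{BBC14}; see the survey \cite{BC21}, and \cite{CW26} for a recent development.
The difficulty with normal lines is that the base locus of $\Psi$ usually contains
a curve $\Cc$. Two theorems of \cite{BBCY} deal with this situation. Their proofs
bound the local cohomology of the Koszul cycles and homology of the four
coordinates of $\Psi$, and transfer these bounds to the symmetric algebra through
several spectral sequences. The second theorem also uses a Buchsbaum--Rim complex.

\medskip

In this paper we derive both theorems from a single statement,
Theorem~\ref{thm:main}, whose proof needs none of this machinery. Take
$p=(1:0:0:0)$ and work on the curve $W$ defined by $\Psi_1=\Psi_2=0$. Let
$\Nc\subset\Oc_W$ be the annihilator of $\Psi_3$. By Serre duality, the assumption
made in \cite{BBCY} on the sections of $\Cc$ gives the vanishing of $H^1$ for a
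suitable twist of $\Nc$. We use this vanishing twice: to lift the equations of the
fiber to syzygies, and to show that the fiber imposes independent conditions on
forms. The equations of $\Cc$ play no role, so the shifts in degree that they
cause in \cite{BBCY} disappear.

The ingredients are known. The description of the fiber by a colon ideal is the
row ideal of Eisenbud and Ulrich \cite{EU08}. The identification of $\Nc$ with a
twist of $\omega_\Cc$ is the basic fact of liaison, due to Peskine and Szpiro
\cite{PS74}. Serre duality on $\Cc$ is already used in \cite[Lemma~13]{BBCY}. The
closest method we know is that of Chardin and Ulrich \cite[Theorem~1.7(i) and
\S2]{CU02}, who bound the regularity of schemes of dimension at most one by
passing to a link. Our contribution is to run such an argument on one fiber at a
time, in place of a study of the whole symmetric algebra.

\medskip

Section~\ref{sec:fibers} recalls the definitions, states the main result and
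deduces the theorems of \cite{BBCY} from it. The proofs are completed in
Section~\ref{sec:proof}. Section~\ref{sec:appl} returns to orthogonal projections.
Results of \cite{BBCY} are numbered as in its arXiv version, and none of them is
used before Section~\ref{sec:appl}.

\section{Linear fibers and their matrix representations}\label{sec:fibers}

Let $k$ be an algebraically closed field, let $X$ be $\PP^2$ or
$\PP^1\times\PP^1$, and set $Y:=X\times\PP^1$. We write $R=R_X[\bar t,t]$ for the
multi-graded coordinate ring of $Y$, so that $R_\gam=H^0(Y,\Oc_Y(\gam))$ for every
degree $\gam$. We have $\omega_Y=\Oc_Y(-\cg)$, with $\cg=(3,2)$ or $\cg=(2,2,2)$.
Consider a rational map
$$\Psi=(\Psi_0:\Psi_1:\Psi_2:\Psi_3):Y\dashrightarrow\PP^3$$
given by forms of degree $\del=(\dg,e)$, where $\dg=d$ if $X=\PP^2$ and
$\dg=(d_1,d_2)$ otherwise. These forms generate an ideal $I\subset R$, with ideal
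sheaf $\Ic$, which defines the base locus $\Bc$. We assume throughout that
$\dim\Bc\leq1$. We do not assume that $\Psi$ is dominant.

Let $\Cc$ be the subscheme defined by the one-dimensional primary components of
$\Ic$. It has no isolated or embedded points, so it is a Cohen--Macaulay curve, and
it coincides with $\Bc$ outside a finite set. It is empty when $\Bc$ is finite.

\subsection{Linear fibers and syzygies}
The symmetric algebra $\Sym_R(I)$ is the quotient of $R[x_0,\ldots,x_3]$ by the
forms $\sum a_ix_i$ such that $\sum a_i\Psi_i=0$. For a point $p\in\PP^3$,
substituting the coordinates of $p$ for the $x_i$ gives the ring
$\Sym_R(I)\otimes\kappa(p)$. The subscheme $\Lk_p$ of $Y_{\kappa(p)}$ that it
defines is the \emph{linear fiber} of $p$.

For a degree $\gam=(\mug,\nu)$, choose a basis of the space of syzygies
$(a_0,\ldots,a_3)\in R_\gam^4$ and expand the forms $\sum a_ix_i$ in a basis of
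$R_\gam$. The results are the columns of a matrix $\MM_\gam$ of linear forms in the
$x_i$. By construction, the cokernel of $\MM_\gam(p)$ is
$(\Sym_R(I)\otimes\kappa(p))_\gam$. Its dimension is the \emph{corank} of
$\MM_\gam(p)$.

\subsection{The main results}
We need two conditions on $\Cc$. Both hold trivially when $\Cc$ is empty.

\begin{defn}
We say that $\Cc$ has \emph{no section in degree $<(\bm0,e)$} if
$H^0(\Cc,\Oc_\Cc(\bm\alpha,\beta))=0$ whenever all entries of $\bm\alpha$ are
negative and $\beta<e$. We say that $\Cc$ is \emph{generically a complete
intersection} if $\Ic$ is generated by two elements at the generic point of each
component of $\Cc$.
\end{defn}

\begin{nt}
We write $\EE(\bm\alpha)$ for the set of degrees that are at least $\bm\alpha$ in
each entry. If $X=\PP^2$, we set
$$\Rc:=\EE(3d-2,e-1)\cup\EE(2d-2,3e-1).$$
If $X=\PP^1\times\PP^1$, we set
$$\Rc:=\EE(3d_1-1,2d_2-1,e-1)\cup\EE(2d_1-1,3d_2-1,e-1)
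\cup\EE(2d_1-1,2d_2-1,3e-1).$$
\end{nt}

\begin{thm}\label{thm:main}
Suppose that $\Cc$ has no section in degree $<(\bm0,e)$. Let $p\in\PP^3$ be a point
whose linear fiber is finite, and let $\gam\in\Rc$. Then
$$\corank\MM_\gam(p)\leq\deg\Lk_p.$$
Equality holds if $\Cc$ is generically a complete intersection, or if $\Lk_p$ is
empty.
\end{thm}

The proof is given in \S\ref{subsec:proof}. The next two statements are the main
theorems of \cite{BBCY}.

\begin{cor}[{\cite[Theorem~7]{BBCY}}]\label{cor:first}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Bc$ is finite or empty;
\item[(b)] $\dim\Bc=1$, the curve $\Cc$ has no section in degree $<(\bm0,e)$, and
three general linear combinations of $\Psi_0,\ldots,\Psi_3$ generate an ideal with
the same saturation as $I$.
\end{itemize}
Then $\corank\MM_\gam(p)=\deg\Lk_p$ for all $\gam\in\Rc$ and all $p$ with $\Lk_p$
finite.
\end{cor}

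\begin{proof}
In case (a), $\Cc$ is empty. In case (b), every finite linear fiber is empty, by
Lemma~\ref{lem:three} below. Theorem~\ref{thm:main} gives equality in both cases.
\end{proof}

\begin{cor}[{\cite[Theorem~8]{BBCY}}]\label{cor:second}
Suppose that $\dim\Bc=1$ and that $\Cc$ has no section in degree $<(\bm0,e)$.
Suppose also that $I\subset(g_1,g_2)$ for a regular sequence of forms $g_j$ of
degrees $(\bm m_j,n_j)$, and that $I:(g_1,g_2)$ defines a finite scheme. Set
$\eta:=\max\{e-n_1-n_2,0\}$. Then $\corank\MM_\gam(p)=\deg\Lk_p$ for all $p$ with
$\Lk_p$ finite and all $\gam$ in the following set:
\begin{itemize}
\item if $X=\PP^2$,
$$\EE(3d-2,e-1+\eta)\cup\EE(3d-2-\min\{m_1,m_2\},3e-1);$$
\item if $X=\PP^1\times\PP^1$, with
$\tau_i:=d_i-\min\{2m_{1,i}+m_{2,i},\,m_{1,i}+2m_{2,i},\,d_i\}$,
\begin{multline*}
\EE(3d_1-1,2d_2-1+\tau_2,e-1+\eta)\cup\EE(2d_1-1+\tau_1,3d_2-1,e-1+\eta)\\
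\cup\EE(2d_1-1+\tau_1,2d_2-1+\tau_2,3e-1).
\end{multline*}
\end{itemize}
\end{cor}

\begin{proof}
Outside a finite set, $\Ic$ is generated by $g_1$ and $g_2$. So $\Cc$ is generically
a complete intersection, and Theorem~\ref{thm:main} gives equality on all of $\Rc$.
The sets above are contained in $\Rc$: the integers $\eta$ and $\tau_i$ are
nonnegative, and for $X=\PP^2$ we have $\min\{m_1,m_2\}\leq d$ because $(g_1,g_2)$
contains a nonzero form of degree $(d,e)$.
\end{proof}

\section{Cohomology on a complete intersection curve}\label{sec:proof}

Extending scalars to an algebraic closure of $\kappa(p)$ preserves the hypotheses
above, as well as coranks and degrees. So we may assume that $p$ is a closed point
and, after a linear change of coordinates, that $p=(1:0:0:0)$. Set
$J:=(\Psi_1,\Psi_2,\Psi_3)$, with ideal sheaf $\Jc$, and $Z:=\Lk_p$.

The first entries of the syzygies form the ideal $J:\Psi_0$. Hence
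$\Sym_R(I)\otimes\kappa(p)=R/(J:\Psi_0)$, and multiplication by $\Psi_0$ gives an
isomorphism
\begin{equation}\label{eq:fiber}
\Oc_Z\simeq(\Ic/\Jc)(\del).
\end{equation}
In particular $\Ic=\Jc$ outside $Z$. Consider the restriction map
$$\rho:\bigl(R/(J:\Psi_0)\bigr)_\gam\longrightarrow H^0(Z,\Oc_Z(\gam)).$$
Its source has dimension $\corank\MM_\gam(p)$. When $Z$ is finite, its target has
dimension $\deg Z$. We will show that $\rho$ is injective, and that it is
surjective in the two stated cases.

\subsection{Some preliminaries}\label{subsec:prelim}
Here and in \S\ref{subsec:proof} we assume that $Z$ is finite, that $\Cc$ has no
section in degree $<(\bm0,e)$ and that $\gam\in\Rc$. The shape of $\Rc$ enters only
through the following lemma.

\begin{lem}\label{lem:degrees}
We have $H^j(Y,\Oc_Y(\gam-j\del))=0$ for $j=1,2,3$, and
$H^0(\Cc,\Oc_\Cc(2\del-\cg-\gam))=0$.
\end{lem}

\begin{proof}
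Call a factor $\PP^n$ of $Y$ \emph{good} for a degree $\bm\alpha$ if the
corresponding entry of $\bm\alpha$ is at least $-n$. A good factor carries no
higher cohomology. By the K\"unneth formula, $H^j(Y,\Oc_Y(\bm\alpha))=0$ as soon as
$j$ exceeds the sum of the dimensions of the factors that are not good.

Every degree in $\Rc$ is at least $(2d-2,e-1)$, respectively
$(2d_1-1,2d_2-1,e-1)$. So all factors are good for $\gam-\del$, and all factors of
$X$ are good for $\gam-2\del$. Each of the sets $\EE(-)$ in the definition of $\Rc$
makes one factor good for $\gam-3\del$. This proves the first claim. The same lower
bound shows that $2\del-\cg-\gam$ is at most $(-1,e-1)$, respectively
$(-1,-1,e-1)$, which proves the second.
\end{proof}

The zero set of $J$ is $\Bc\cup Z$, which has dimension at most one. Thus
$\Psi_1,\Psi_2,\Psi_3$ have no common factor. We replace them by three general
linear combinations of themselves. Then $\Psi_1$ and $\Psi_2$ are coprime, and they
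define a complete intersection curve $W\subset Y$ containing $\Cc$ and $Z$.
Moreover:
\begin{itemize}
\item[$(*)$] if $\Cc$ is generically a complete intersection, then $\Psi_1$ and
$\Psi_2$ generate $\Ic$ at each generic point $\xi$ of $\Cc$.
\end{itemize}
Indeed, $\Ic_\xi=\Jc_\xi$, so $\Psi_1,\Psi_2,\Psi_3$ span the two-dimensional space
$\Ic_\xi\otimes\kappa(\xi)$. As $k$ is infinite, two general combinations also span
it, and Nakayama's lemma applies.

\begin{lem}\label{lem:W}
The curve $W$ has the following properties.
\begin{itemize}
\item[(i)] Every form of degree $\gam+\del$ whose restriction to $W$ is zero lies
in $(\Psi_1,\Psi_2)$.
\item[(ii)] The map $R_\gam\to H^0(W,\Oc_W(\gam))$ is surjective.
\item[(iii)] $H^1(W,\Oc_W(\gam-\del))=0$.
\end{itemize}
\end{lem}

\begin{proof}
Twisting the Koszul resolution
$0\to\Oc_Y(-2\del)\to\Oc_Y(-\del)^2\to\Ic_W\to0$ gives exact sequences
$$
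\begin{array}{ccccc}
R_\gam^2&\to&H^0(\Ic_W(\gam+\del))&\to&H^1(\Oc_Y(\gam-\del)),\\[2pt]
H^1(\Oc_Y(\gam-\del))^2&\to&H^1(\Ic_W(\gam))&\to&H^2(\Oc_Y(\gam-2\del)),\\[2pt]
H^2(\Oc_Y(\gam-2\del))^2&\to&H^2(\Ic_W(\gam-\del))&\to&H^3(\Oc_Y(\gam-3\del)).
\end{array}
$$
By Lemma~\ref{lem:degrees}, the first line gives (i). The second gives
$H^1(\Ic_W(\gam))=0$, hence (ii). The third gives $H^2(\Ic_W(\gam-\del))=0$, and
(iii) follows since $H^1(\Oc_Y(\gam-\del))=0$.
\end{proof}

We now use three standard facts on dualizing sheaves \cite[III.7]{Har77}. By
adjunction, $\omega_W=\Oc_W(2\del-\cg)$. Since $\Cc\subset W$ are both curves,
$\omega_\Cc=\sHom(\Oc_\Cc,\omega_W)$. Since $\Cc$ is Cohen--Macaulay,
$H^1(\Cc,\omega_\Cc(\bm\alpha))$ is dual to $H^0(\Cc,\Oc_\Cc(-\bm\alpha))$ for every
degree $\bm\alpha$.

\begin{lem}\label{lem:N}
Let $\Nc\subset\Oc_W$ be the annihilator of $\Psi_3$. Then $\Nc$ annihilates
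$\Psi_0$, and $H^1(W,\Nc(\gam))=0$.
\end{lem}

\begin{proof}
We have $\Jc\subset\Ic\subset\Ic_\Cc$, with equalities outside a finite set. The
ideal $\Nc$ annihilates $\Jc\Oc_W$, so $\Nc\Ic_\Cc$ is a subsheaf of $\Oc_W$ with
finite support. It is zero because $W$ is Cohen--Macaulay. Thus $\Nc$ is the
annihilator of $\Ic_\Cc\Oc_W$. In particular it annihilates $\Psi_0$, and
$$\Nc=\sHom(\Oc_\Cc,\Oc_W)\simeq\omega_\Cc(\cg-2\del).$$
Hence $H^1(\Nc(\gam))$ is dual to $H^0(\Oc_\Cc(2\del-\cg-\gam))$, which is zero by
Lemma~\ref{lem:degrees}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
\emph{The map $\rho$ is injective.} Let $a\in R_\gam$ restrict to zero on the scheme
$Z$. Then $a\Psi_0$ is a section of $\Jc(\gam+\del)$. Its restriction to $W$ is
therefore a global section of the image of
$$\Psi_3:\Oc_W(\gam)\longrightarrow\Oc_W(\gam+\del).$$
The kernel of this map is $\Nc(\gam)$, whose $H^1$ vanishes by Lemma~\ref{lem:N}.
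So $a\Psi_0=b\Psi_3$ on $W$ for some $b\in H^0(\Oc_W(\gam))$. By
Lemma~\ref{lem:W}(ii) we can take $b\in R_\gam$, and then
$a\Psi_0-b\Psi_3\in(\Psi_1,\Psi_2)$ by Lemma~\ref{lem:W}(i). Hence $a\in J:\Psi_0$.
This proves the inequality, and also the equality when $Z$ is empty.

\medskip

\noindent\emph{The map $\rho$ is surjective if $\Cc$ is generically a complete
intersection.} Let $E\subset W$ be the subscheme defined by the ideal
$$\Ec:=\Nc+\Psi_3\Oc_W.$$
The ideal of $Z$ in $W$ is $\Psi_3\Oc_W:\Psi_0$. It contains $\Psi_3\Oc_W$, and it
contains $\Nc$ by Lemma~\ref{lem:N}. So $Z$ is a subscheme of $E$.

The scheme $E$ is finite. Indeed, as a set it lies in $\Bc\cup Z$, so it is enough
to check that it contains no generic point $\xi$ of $\Cc$. By $(*)$, $\Psi_3$ is zero
in $\Oc_{W,\xi}$. Hence $\Nc_\xi=\Oc_{W,\xi}$ and $\xi\notin E$.

The sheaf $\Ec(\gam)$ is a quotient of $\Nc(\gam)\oplus\Oc_W(\gam-\del)$, whose
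$H^1$ vanishes by Lemmas~\ref{lem:N} and \ref{lem:W}(iii). Since $H^1$ is right
exact on a curve, $H^1(\Ec(\gam))=0$. Now all the maps
$$R_\gam\longrightarrow H^0(\Oc_W(\gam))\longrightarrow H^0(\Oc_E(\gam))
\longrightarrow H^0(\Oc_Z(\gam))$$
are surjective: the first by Lemma~\ref{lem:W}(ii), the second because
$H^1(\Ec(\gam))=0$, and the third because $E$ is finite. \qed

\subsection{Base loci defined by three forms}
To complete the proof of Corollary~\ref{cor:first}, it remains to treat
condition~(b). Two ideals have the same saturation exactly when they define the
same ideal sheaf, so the following lemma suffices.

\begin{lem}\label{lem:three}
If $\Ic$ is generated by three linear combinations of $\Psi_0,\ldots,\Psi_3$, then
every finite linear fiber is empty.
\end{lem}

\begin{proof}
The three combinations come from linear forms on $\PP^3$, which vanish at a common
point $q$. By \eqref{eq:fiber} applied to $q$, we have $\Lk_q=\emptyset$. Let
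$p\neq q$ have a finite linear fiber. Choose coordinates with $p=(1:0:0:0)$ and
$q=(0:0:0:1)$, so that $\Psi_0,\Psi_1,\Psi_2$ generate $\Ic$.

Let $T$ be the scheme $\Psi_1=\Psi_2=0$, and let $D\subset T$ be defined by the
annihilator of $\Psi_0$ in $\Oc_T$. Multiplication by $\Psi_0$ gives
$$\Oc_D\simeq(\Ic\Oc_T)(\del)\subset\Oc_T(\del).$$
Under this isomorphism $\Psi_3$ corresponds to a function
$\lambda\in H^0(D,\Oc_D)$. By \eqref{eq:fiber}, $\Lk_p$ is the zero scheme of
$\lambda$. As $D$ is projective, the set $\Lk_p$ is a union of connected components
of $D$.

It remains to see that $D$ has no isolated point. An ideal with two generators in a
factorial domain has projective dimension at most one, as one sees by dividing out
their greatest common divisor. By the Auslander--Buchsbaum formula, $\Oc_T$ has
depth at least $3-2=1$ at each closed point of $T$. So $\Oc_T(\del)$ has no nonzero
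subsheaf with finite support, and neither has $\Oc_D$.
\end{proof}

\begin{rem}
The projection to $\PP^3$ of the scheme defined by $\Sym_R(I)$ is closed and
contains the image of $\Psi$. In the situation of Lemma~\ref{lem:three} it misses
$q$. Condition (b) of Corollary~\ref{cor:first} can therefore hold only for maps
that are not dominant.
\end{rem}

In the account given in \cite[Theorem~7.3]{BC21}, the requirement on three linear
combinations is replaced by the weaker one that $\Ic$ be locally generated by three
elements. We do not prove that variant. The following example shows that the weaker
requirement does not give equality on all of $\Rc$. In particular, the hypothesis
for equality in Theorem~\ref{thm:main} cannot be dropped.

\begin{exmp}
Let $X=\PP^2$, with coordinates $w,u,v$, let $d\geq3$ and $e=2$, and let $L$ be the
line $w=t=0$. Take for $\Psi_0,\ldots,\Psi_3$ general forms of degree $\del=(d,2)$
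in the ideal $(w,t)^2$. The space of such forms contains $w^2R_{(d-2,2)}$, so $\Psi$
is dominant. This space generates the sheaf $\Ic_L^2(\del)$, whose restriction to
$L$ is the bundle
$$\mathcal F=\Oc_L(d-2)\oplus\Oc_L(d-1)\oplus\Oc_L(d).$$
Four general forms have no common zero outside $L$ and generate $\mathcal F$. So
$\Ic=\Ic_L^2$, which is locally generated by three elements. The sheaf $\Oc_\Cc$ is
an extension of $\Oc_L$ by $\Oc_L(-1)\oplus\Oc_L$, so $\Cc$ has no section in degree
$<(0,e)$.

The general forms $\Psi_1,\Psi_2,\Psi_3$ have finitely many common zeros outside
$L$, and they give an injective map $\Oc_L^3\to\mathcal F$. By \eqref{eq:fiber},
$Z$ is finite and $Z\cap L$ has length $\deg\mathcal F=3d-3$. Forms of degree
$\gam=(2d-2,\nu)$ restrict to a space of dimension $2d-1<3d-3$ on $L$, so $\rho$ is
not surjective. For $\nu\geq5$ we have $\gam\in\Rc$, so $\rho$ is injective and
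$\corank\MM_\gam(p)<\deg\Lk_p$.
\end{exmp}

\section{Application to orthogonal projection onto rational surfaces}\label{sec:appl}

Let $\Psi$ be the congruence of normal lines of a general triangular or
tensor-product surface, as constructed in \cite[\S2]{BBCY}. Then $e=1$, and by
\cite[Lemma~2]{BBCY} the curve $\Cc$ is empty or is defined by an ideal $(h,t)$ with
$h$ a form in $R_X$. So the following statement applies.

\begin{cor}
Suppose that $e=1$, and that $\Cc$ is empty or defined by $(h,t)$ for a form
$h\in R_X$. Then $\corank\MM_{(\mug,0)}(p)=\deg\Lk_p$ for all $p$ with $\Lk_p$
finite, provided that
\begin{itemize}
\item $\mu\geq3d-2$, if $X=\PP^2$;
\item $\mug\geq(3d_1-1,2d_2-1)$ or $\mug\geq(2d_1-1,3d_2-1)$, if
$X=\PP^1\times\PP^1$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to check the condition on sections when
$\Cc\neq\emptyset$. Identify $\Cc$ with the curve $h=0$ in $X$, so that
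$\Oc_\Cc(\bm\alpha,\beta)\simeq\Oc_\Cc(\bm\alpha)$. If all entries of $\bm\alpha$
are negative, then $H^0(\Oc_X(\bm\alpha))$ and $H^1(\Oc_X(\bm\alpha-\deg h))$ both
vanish. Hence $H^0(\Oc_\Cc(\bm\alpha))=0$.
\end{proof}

For triangular surfaces this is the bound of \cite[Corollary~21]{BBCY}. For a
tensor-product surface of bi-degree $(a_1,a_2)$ it is lower. In that case
$d_i=2a_i-1$ if the parameterization is polynomial, and $d_i=3a_i-2$ if it is
rational. Table~\ref{tab:degrees} compares the resulting degrees. For a rational
bi-cubic surface, a matrix with $294$ rows already has the right corank, whereas
the matrix used in \cite{BBCY} has $357$ rows.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Parameterization & Degree $\mug$ in \cite{BBCY} &
Degree $\mug$ from Theorem~\ref{thm:main}\\ \hline
Polynomial & $(6a_1-4,\,5a_2-3)$ & $(6a_1-4,\,4a_2-3)$\\ \hline
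Rational & $(9a_1-7,\,7a_2-5)$ & $(9a_1-7,\,6a_2-5)$\\ \hline
\end{tabular}
\medskip
\caption{Degrees in which $\MM_{(\mug,0)}$ has the right corank for a general
tensor-product surface of bi-degree $(a_1,a_2)$. The two parameters can be
exchanged.}
\label{tab:degrees}
\end{table}

\begin{thebibliography}{10}

\bibitem{Bot11}
Nicol\'as Botbol.
\newblock The implicit equation of a multigraded hypersurface.
\newblock {\em J. Algebra}, 348:381--401, 2011.

\bibitem{BBC14}
Nicol\'as Botbol, Laurent Bus\'e, and Marc Chardin.
\newblock Fitting ideals and multiple points of surface parameterizations.
\newblock {\em J. Algebra}, 420:486--508, 2014.

\bibitem{BBCY}
Nicol\'as Botbol, Laurent Bus\'e, Marc Chardin, and Fatmanur Yildirim.
\newblock Fibers of multi-graded rational maps and orthogonal projection onto
rational surfaces.
\newblock arXiv:1903.08107, 2019.

\bibitem{BC21}
Laurent Bus\'e and Marc Chardin.
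\newblock Fibers of rational maps and elimination matrices: an application
oriented approach.
\newblock arXiv:2107.14295, 2021.

\bibitem{BJ}
Laurent Bus\'e and Jean-Pierre Jouanolou.
\newblock On the closed image of a rational map and the implicitization problem.
\newblock {\em J. Algebra}, 265:312--357, 2003.

\bibitem{CU02}
Marc Chardin and Bernd Ulrich.
\newblock Liaison and Castelnuovo--Mumford regularity.
\newblock {\em Amer. J. Math.}, 124:1103--1124, 2002.

\bibitem{CW26}
Falai Chen and Yunzhi Wang.
\newblock Implicitization of rational hypersurfaces by syzygies with respect to
coefficient ideals.
\newblock arXiv:2606.01415, 2026.

\bibitem{EU08}
David Eisenbud and Bernd Ulrich.
\newblock Row ideals and fibers of morphisms.
\newblock {\em Michigan Math. J.}, 57:261--268, 2008.

\bibitem{Har77}
Robin Hartshorne.
\newblock {\em Algebraic geometry}, volume 52 of {\em Graduate Texts in
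Mathematics}.
\newblock Springer-Verlag, 1977.

\bibitem{HSV82}
J.~Herzog, A.~Simis, and W.~V. Vasconcelos.
\newblock Approximation complexes of blowing-up rings.
\newblock {\em J. Algebra}, 74:466--493, 1982.

\bibitem{PS74}
Christian Peskine and Lucien Szpiro.
\newblock Liaison des vari\'et\'es alg\'ebriques. I.
\newblock {\em Invent. Math.}, 26:271--302, 1974.

\bibitem{SC}
T.~W. Sederberg and F.~Chen.
\newblock Implicitization using moving curves and surfaces.
\newblock In {\em Proceedings of SIGGRAPH}, pages 301--308, 1995.

\bibitem{TJD05}
Jan~B. Thomassen, P{\aa}l~H. Johansen, and Tor Dokken.
\newblock Closest points, moving surfaces, and algebraic geometry.
\newblock In {\em Mathematical methods for curves and surfaces: Troms\o{} 2004},
pages 351--382. Nashboro Press, 2005.

\end{thebibliography}

\end{document}
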